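\documentclass[english]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
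\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\bir}{bir}

\title[Intersections of two quadrics]{Linear spaces on intersections of two quadrics and rational simple connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The variety of $r$-planes on a smooth $n$-dimensional intersection of two quadrics is proved to be rationally simply connected for $n\ge 2r+4$. In particular, the intersection of two quadrics in $\P^6$ is rationally simply connected, although it violates the inequality of de Jong and Starr. One also obtains rationally simply connected Fano manifolds of Picard rank one and index three, of arbitrarily large dimension, which are not covered by lines. The method applies to quartic del Pezzo surfaces as well.
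\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $Y$ be a complex Fano manifold of Picard rank one. Following de Jong and Starr \cite{dJS06}, one regards the general fibre of
$$\ev_2\colon \M_{0,2}(Y,d)\to Y\times Y$$
as a space of paths with fixed ends. The variety $Y$ is called \emph{rationally simply connected} if, for every large $d$, some component of the Kontsevich space dominates $Y\times Y$ with rationally connected general fibre (cf.~Definition~\ref{Def:RSC}). The notion was devised to extend the theorem of Graber, Harris and Starr \cite{GHS03} to two-dimensional bases. A variant of it underlies the proof of Serre's Conjecture~II for function fields of surfaces \cite{dJHS11}.

The list of known examples is short (cf.~the introduction of \cite{Zh26}). It comprises homogeneous spaces \cite{dJHS11,BCMP13}, ordinary and weighted complete intersections of low degree \cite{dJS06,DeL15,Mi16}, hypersurfaces of low degree in some Grassmannians \cite{Fi10}, the quintic del Pezzo threefold \cite{FGP19} and horospherical varieties \cite{Zh26}. For complete intersections of type $(d_1,\dots,d_c)$ in $\P^m$, these results all assume
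\begin{equation}\label{dJS}\tag{$*$}
d_1^2+\dots+d_c^2\le m+1,
\end{equation}
which says that the second Chern character is nef. Moreover, every variety in the list is covered by lines, and the general method of \cite{dJS06,dJHS11} starts from families of lines. This leaves two questions open. Is \eqref{dJS} necessary for rational simple connectedness? Must a rationally simply connected Fano manifold of Picard rank one be covered by lines? Our main result answers both in the negative.

\begin{maintheorem}{\rm (= Theorem~\ref{Thm:Main})}
Let $X\subset\P^{n+2}$ be a smooth complete intersection of two quadrics and let $F_r(X)$ be its variety of $r$-planes. If $n\ge 2r+4$, then $F_r(X)$ is rationally simply connected.
\end{maintheorem}

\begin{maincor}{\rm (= Corollary~\ref{Cor:Main})}
Every smooth intersection of two quadrics in $\P^6$ is rationally simply connected. For every $r\ge2$ there is a rationally simply connected Fano manifold of Picard rank one, index three and dimension $4r+4$ which is not covered by lines.
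\end{maincor}

In odd degree we determine the general fibre of $\ev_2$ up to birational equivalence, and it is rational (Proposition~\ref{Prop:Odd}). The bound on $n$ is the natural one. For $n=2r+3$ the variety $F_r(X)$ is a moduli space of rank two bundles on a hyperelliptic curve \cite{DR76}, and the Jacobian obstructs the rational connectedness of its spaces of rational curves \cite{Ca04}.

The method also gives a result for surfaces, which was known for del Pezzo surfaces of degree at least five \cite{FGP19}.

\begin{maintheorem}{\rm (= Theorem~\ref{Thm:dP4})}
Every del Pezzo surface of degree four is canonically rationally simply connected.
\end{maintheorem}

The proofs use no twisting surfaces. We view linear spaces on $X$ as quadratic bundles on the line parametrising the pencil, a correspondence which goes back to \cite{DR76,Ra81} (see also \cite{Cas15,JS24}). Our curves are straight lines in spaces of extensions of such bundles. For bundles of rank two, spaces of extensions and Hecke curves are classical \cite{Be92,NR78}, and their use for odd and even degrees respectively is due to Castravet \cite{Ca04}. The main point here is to keep both ends of the curve fixed. In even degree, one end is controlled by interpolating isotropic subbundles, and the other by a bounded number of linear and quadratic conditions on a polynomial of large degree.

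Section~\ref{Sec:RSC} contains the definitions and a criterion. Section~\ref{Sec:Bundles} sets up the correspondence with bundles, and Section~\ref{Sec:Ext} studies the spaces of extensions. The main theorem is proved in Section~\ref{Sec:Curves}, and surfaces are treated in Section~\ref{Sec:dP}.

\section{A criterion for rational simple connectedness}\label{Sec:RSC}

We work over $\C$. An irreducible variety is called rationally connected if a smooth projective model of it is.

\begin{definition}
A dominant rational map of irreducible varieties is an \emph{RC-fibration} if its general fibre is irreducible and rationally connected.
\end{definition}

This is a birational notion, and it is stable under products. We use two further properties freely:
\begin{itemize}
\item a composition of RC-fibrations is an RC-fibration \cite[Corollary~1.3]{GHS03};
\item if $\varphi$ is dominant and $\psi\circ\varphi$ is an RC-fibration, then so is $\psi$.
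\end{itemize}

\begin{definition}[cf.~{\cite[Definition~1.1]{Zh26}}]\label{Def:RSC}
A Fano manifold $Y$ of Picard rank one is \emph{rationally simply connected} if, for all large $d$, there is an irreducible component $M_d\subset\M_{0,2}(Y,d)$, whose general member has smooth domain, such that $\ev_2\colon M_d\to Y\times Y$ is an RC-fibration.
\end{definition}

In \cite{dJS06} a particular component is singled out. This makes no difference for the complete intersections considered below, since their Kontsevich spaces are irreducible.

\begin{lemma}\label{Lem:Criterion}
Let $Y$ be smooth and projective, and let $T\to\Mor(\P^1,Y)$ be an irreducible family of morphisms of class $\beta\neq0$. Assume that
\begin{enumerate}
\item the image of $T$ has dimension at least $\dim Y-K_Y\cdot\beta$;
\item the map $T\to Y\times Y$, $f\mapsto(f(0),f(\infty))$, is an RC-fibration.
\end{enumerate}
Then the stable maps $(f;0,\infty)$ are dense in an irreducible component of $\M_{0,2}(Y,\beta)$, on which $\ev_2$ is an RC-fibration.
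\end{lemma}

\begin{proof}
The family covers $Y$, so its general member is free. At such a member $\Mor(\P^1,Y)$ is smooth of dimension $\dim Y-K_Y\cdot\beta$ (cf.~\cite[II.1.7, II.3.10]{Ko96}). By (1), the image of $T$ is dense in a component. The maps with smooth domain form an open subset of $\M_{0,2}(Y,\beta)$, which is the quotient of the space of morphisms by $\mathbb G_m$. Hence $T$ dominates a component of $\M_{0,2}(Y,\beta)$, and we conclude by (2).
\end{proof}

\section{Linear spaces and quadratic bundles}\label{Sec:Bundles}

\subsection{The varieties of linear spaces}

Put $N=n+3$ and $V=\C^N$, with the form $(v,w)=\sum v_iw_i$. In suitable coordinates
$$X=\{[v]\in\P(V)\mid (v,v)=(Av,v)=0\},\qquad A=\mathrm{diag}(a_1,\dots,a_N),$$
where the $a_i$ are distinct. We write $Y_s=F_{s-1}(X)$ for the variety of $s$-dimensional subspaces of $V$ which are isotropic for both forms, and $H$ for its Pl\"ucker class. The following facts are known (cf.~\cite{Re72}, \cite{DM98}, \cite[Section~2]{JS24}).
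\begin{itemize}
\item If $N-2s\ge1$, then $Y_s$ is non-empty and smooth of dimension $s(N-2s-1)$. It is connected if this dimension is positive.
\item One has $-K_{Y_s}=(N-2s-2)H$, and $\Pic(Y_s)=\Z H$ if $N-2s\ge4$.
\item If $N-2s\ge3$, then $Y_s$ is rational \cite[Theorem~1.1]{JS24}.
\end{itemize}

\begin{lemma}[{\cite[Lemma~2.2]{Re72}}]\label{Lem:Reid}
For every $\Pi\in Y_j$ there is $\Pi'\in Y_j$ such that, in suitable bases, two generators of the pencil of quadrics pair $\Pi$ with $\Pi'$ by the identity matrix and by a diagonal matrix with distinct entries.
\end{lemma}

\subsection{Marked bundles}

Let $C$ be the projective line with coordinate $t$. We set
$$\Delta=\{a_1,\dots,a_N\},\qquad \O(1)=\O_C(\infty),\qquad \omega=\Omega^1_C(-1)\simeq\O(-3).$$
For a vector bundle $W$ on $C$ we write $W^\dagger=W^\vee\otimes\omega$.

\begin{definition}
A \emph{marked bundle} is a vector bundle $\cL$ on $C$, with a symmetric form $\langle\ ,\ \rangle\colon\cL\otimes\cL\to\omega(\Delta)$ and non-zero linear forms $\epsilon_i\colon\cL|_{a_i}\to\C$, such that
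\begin{enumerate}
\item $\Res_{a_i}\langle v,w\rangle=\epsilon_i(v)\epsilon_i(w)$ for all $i$ and all local sections $v,w$;
\item the form identifies the subsheaf $\cL':=\ker(\epsilon_1,\dots,\epsilon_N)$ with $\cL^\dagger$.
\end{enumerate}
Isomorphisms are required to preserve the form and the $\epsilon_i$. Families over a variety $S$ are defined in the same way on $S\times C$.
\end{definition}

If $\cL$ has rank $N-2s$, condition (2) gives $\chi(\cL)=s$. By Serre duality,
\begin{equation}\label{Serre}
H^1(\cL)^\vee=H^0(\cL'(1)).
\end{equation}
The basic example is $\cV=V\otimes\O(-1)$, with the coordinate functions as $\epsilon_i$ and
\begin{equation}\label{Form}
\langle v,w\rangle=\sum_i v_iw_i\frac{dt}{t-a_i}.
\end{equation}
For $\Lambda\in Y_s$, the sheaf $I_\Lambda:=(t-A)\Lambda\otimes\O(-2)$ is an isotropic subbundle of $\cV'$, with orthogonal $I_\Lambda^\perp=\Lambda^\perp\otimes\O(-1)$ in $\cV$. Since $\Lambda$ contains no coordinate vector, $I_\Lambda$ is also a subbundle of $\cV$, and no $\epsilon_i$ vanishes on $I_\Lambda^\perp$. Define
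$$\cL_\Lambda:=I_\Lambda^\perp/I_\Lambda.$$
It inherits the $\epsilon_i$ and a generically non-degenerate form. The injection $\cL_\Lambda'\to\cL_\Lambda^\dagger$ is an isomorphism because the degrees agree. So $\cL_\Lambda$ is a marked bundle of rank $N-2s$. As a quotient of $\Lambda^\perp\otimes\O(-1)$, it has no $H^1$.

\begin{proposition}\label{Prop:Dictionary}
Let $\cL$ be a marked bundle of rank $N-2s$ with $H^1(\cL)=0$. Then $\cL\simeq\cL_\Lambda$ for a unique $\Lambda\in Y_s$, and the isomorphism is unique. A family $\cE$ of such bundles over $S$ is the pull-back of $(\cL_\Lambda)_\Lambda$ by a unique morphism $f\colon S\to Y_s$, and $f^*H=-c_1(\mathrm{pr}_{S*}\cE)$.
\end{proposition}

\begin{proof}
By \eqref{Serre}, the map $\epsilon=(\epsilon_i)\colon H^0(\cL(1))\to V$ is injective. Its source has dimension $N-s$, and $\Lambda:=\epsilon(H^0(\cL))$ has dimension $s$. For $v\in H^0(\cL)$ and $w\in H^0(\cL(1))$, the differential $\langle v,w\rangle$ is regular outside $\Delta$, so the residue theorem gives $(\epsilon v,\epsilon w)=0$. Thus $\epsilon(H^0(\cL(1)))=\Lambda^\perp$. This space contains $\Lambda$ and $A\Lambda=\epsilon(tH^0(\cL))$, so $\Lambda\in Y_s$.

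Since $\cL(1)$ is a sum of line bundles of non-negative degree, it has the standard resolution
$$0\to\Lambda\otimes\O(-1)\xrightarrow{\,t-A\,}\Lambda^\perp\otimes\O\to\cL(1)\to0 .$$
For $v,w\in\Lambda^\perp$, the differential $\langle v,w\rangle$ has at most simple poles, along $\Delta\cup\{\infty\}$. It is determined by its residues on $\Delta$, hence given by \eqref{Form}. So $\cL\simeq\cL_\Lambda$.

Conversely, for $\Lambda_1\in Y_s$ and $v\in\Lambda_1$, the section $v$ of $\cL_{\Lambda_1}(1)$ vanishes at $\infty$. Hence $\epsilon(H^0(\cL_{\Lambda_1}))=\Lambda_1$, and $\Lambda$ is unique. An automorphism of $\cL$ commutes with $\epsilon$, so it is the identity on $H^0(\cL(1))$ and therefore on $\cL$. All these constructions commute with base change, and $\mathrm{pr}_{S*}\cE$ is the pull-back of the tautological subbundle.
\end{proof}

\section{Spaces of extensions}\label{Sec:Ext}

\begin{notation}\label{Not}
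Fix $s\ge1$ and put $Y=Y_s$ and $\rho=N-2s$, so that
$$\dim Y=s(\rho-1),\qquad -K_Y=(\rho-2)H.$$
Fix $p\in\{1,2\}$ with $m:=\rho-2p\ge1$, and a point $\Pi\in Y_{s+p}$. The marked bundle $\cM:=\cL_\Pi$ has rank $m$ and degree $s+p-m$, and its summands have degree at least $-1$.
\end{notation}

\subsection{Construction}

\begin{definition}
Let $W$ be a vector bundle of rank $p$ on $C$. An \emph{extension of $\cM$ by $W$} is a marked bundle $\cL$, with an embedding of $W$ as an isotropic subbundle of $\cL'$ and an isomorphism $W^\perp/W\simeq\cM$ respecting the forms and the $\epsilon_i$.
\end{definition}

Over an affine open set, every extension is isomorphic to the split one, $W\oplus\cM\oplus W^\dagger$. Indeed, $\cL\to W^\dagger$ is surjective with kernel $W^\perp$. A section of this map can be corrected by elements of $W^\perp$ so as to land in $\cL'$, and then by elements of $W$ so as to be isotropic. The orthogonal complement of $W\oplus W^\dagger$ is then $\cM$. The same holds in families.

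\begin{lemma}\label{Lem:W}
There are a dense open set $Y^\circ\subset Y$ and a bundle $W$ of rank $p$ and degree $-s-2p$, with all summands of degree at most $-2$, with the following property. For $\Lambda\in Y^\circ$, the bundle $\cL_\Lambda$ is an extension of $\cM$ by a bundle $W_\Lambda\simeq W$, and this structure varies algebraically with $\Lambda$.
\end{lemma}

\begin{proof}
The form on $\cV$ induces a map $I_\Pi\to I_\Lambda^\dagger$, that is,
$$\Pi\otimes\O(-2)\to\Lambda^\vee\otimes\O(-1),$$
given by the pairings $((t-A)v,w)$. Let $\Pi'$ be as in Lemma~\ref{Lem:Reid}. Only finitely many lines of $\Pi'$ are orthogonal to $\Pi$ for some quadric of the pencil. If $\Lambda\subset\Pi'$ contains none of them, the map is surjective at every point of $C$. Hence it is surjective for all $\Lambda$ in a dense open set $Y^\circ$. After shrinking $Y^\circ$, its kernel $W_\Lambda$ has constant splitting type $W$, and $W$ has the stated numerical properties.

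Locally on $C$, write $I_\Pi=I\oplus W_\Lambda$. The pairing of $I$ with $I_\Lambda$ is perfect and both lie in $\cV'$, so $J:=I\oplus I_\Lambda$ is an orthogonal summand of $\cV$. Then $J^\perp\simeq\cL_\Lambda$, and $W_\Lambda$ is an isotropic subbundle of $(J^\perp)'$. Both $W_\Lambda^\perp/W_\Lambda$, computed in $\cL_\Lambda$, and $\cM$ are canonically isomorphic to $(I_\Lambda^\perp\cap I_\Pi^\perp)/W_\Lambda$.
\end{proof}

From now on $W$ denotes this bundle. For $k\ge0$ we put $W_k=W(-k)$ and
$$\cA_k=\Hom(W_k^\dagger,\cM')\simeq\Hom(\cM,W_k),\qquad \cZ_k=\textstyle\bigwedge^2W_k\otimes\omega^{-1}\subset\Hom(W_k^\dagger,W_k).$$
Thus $\cZ_k=0$ for $p=1$, and $\cZ_k\simeq\O(-s-1-2k)$ for $p=2$. Neither sheaf has non-zero sections, and Riemann--Roch gives
\begin{equation}\label{h1A}
h^1(\cA_k)=(\rho-p)s+p^2+kpm .
\end{equation}

\begin{lemma}\label{Lem:Hk}
The extensions of $\cM$ by $W_k$ have a fine moduli space
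$$\cH_k\simeq H^1(\cA_k)\times H^1(\cZ_k).$$
Its dimension is $\dim Y+p^2+kc_p$, where $c_1=\rho-2$ and $c_2=2\rho-6$.
\end{lemma}

\begin{proof}
The sheaf of automorphisms of the split extension is $\exp(\cA_k\oplus\cZ_k)$. Here $\cZ_k$ is central and contains all brackets. An extension is given by a cocycle $\exp(\alpha+\gamma)$ for the cover of $C$ by $C\setminus\{\infty\}$ and $C\setminus\{0\}$. In the spaces of cocycles of $\cA_k$ and $\cZ_k$, choose complements to the coboundaries, and identify them with the groups $H^1$. Changing the two local splittings, we can move first $\alpha$ and then $\gamma$ into these complements. This can be done in only one way, because $H^0(\cA_k)=H^0(\cZ_k)=0$. The argument works with coefficients in any $\C$-algebra, which proves the first claim. The dimension follows from \eqref{h1A}.
\end{proof}

We write $\cL_\xi$ for the extension with class $\xi=(\alpha,\gamma)\in\cH_k$. The connected linear group $G=\Aut(W)=\Aut(W_k)$ acts on $\cH_k$ by changing the embedding of $W_k$. Let $\cB_k\subset\cH_k$ be the closed set where $H^1(\cL_\xi)\ne0$. Proposition~\ref{Prop:Dictionary} gives a $G$-invariant morphism
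$$\pi_k\colon\cH_k\setminus\cB_k\to Y,$$
and shows that $G$ acts freely on its source.

\begin{lemma}\label{Lem:H0}
One has $\dim G=p^2$, so $W$ is balanced. There is a dense $G$-stable open set $\cH_0^\circ\subset\cH_0\setminus\cB_0$ such that $\pi_0\colon\cH_0^\circ\to Y^\circ$ is a $G$-torsor.
\end{lemma}

\begin{proof}
The pairs formed by $\Lambda\in Y^\circ$ and an isomorphism $W\simeq W_\Lambda$ make up a $G$-torsor over $Y^\circ$. It maps to $\cH_0$ by Lemmas~\ref{Lem:W} and~\ref{Lem:Hk}, injectively by Proposition~\ref{Prop:Dictionary}. Its dimension is $\dim Y+\dim G\ge\dim Y+p^2=\dim\cH_0$. So equality holds, and the map is an open immersion by Zariski's main theorem.
\end{proof}

\begin{lemma}\label{Lem:Codim}
For all $k\ge0$, the set $\cB_k$ has codimension at least $s+1\ge2$ in $\cH_k$.
\end{lemma}

\begin{proof}
Put $h=s+pk$ and let $\xi\in\cB_k$. By \eqref{Serre}, the bundle $\cL_\xi'(1)$ has a section $\sigma\ne0$. This bundle is filtered with quotients $W_k(1)$, $\cM'(1)$ and $W_k^\dagger(1)$, and the first two have no sections. So $\sigma$ lifts a non-zero element $\phi$ of the space $H^0(W_k^\dagger(1))$, which has dimension $h+p$. Let $D$ be the zero scheme of $\phi$.

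\emph{Case $p=1$.} Here $\deg D=h$, and $\xi$ is the class of the extension
$$0\to\cM'(1)\to(\cL_\xi'/W_k)(1)\to W_k^\dagger(1)\to0 .$$
The section $\sigma$ splits this sequence meromorphically, with poles bounded by $D$. Once the scale of $\phi$ is fixed, $\xi$ is therefore determined by $D$ and by the restriction $\sigma_D\in H^0(\cM'(1)|_D)$. Moreover $\sigma_D$ is isotropic, because $\langle\sigma,\sigma\rangle\in H^0(\omega(2))=0$.

A point of multiplicity $\mu$ in $D$ contributes at most $m\mu$ parameters to the pair $(D,\sigma_D)$. Indeed, if it lies in $\Delta$ it does not move. Otherwise its position is one parameter, and the isotropy of $\sigma_D$ imposes at least one condition. Hence $\dim\cB_k\le mh=\dim\cH_k-s-1$.

\emph{Case $p=2$.} Put $\delta=\deg D$. Since $W$ is balanced, the classes $[\phi]$ with a given $\delta$ form a set of dimension at most $\delta+(h+2-2\delta)-1=h+1-\delta$. We fix $\phi$ and count the conditions for it to lift to $\cL_\xi'(1)$, where $\xi=(\alpha,\gamma)$.

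The obstruction to lifting $\phi$ to $(\cL_\xi'/W_k)(1)$ is $\alpha(\phi)\in H^1(\cM'(1))$. This space has dimension $h^0(\cM)=s+2$. The map $\alpha\mapsto\alpha(\phi)$ is onto, since it comes from a generically surjective map of sheaves. This gives $s+2$ conditions on $\alpha$.

When they hold, the lift is unique, and there is a second obstruction in the $h$-dimensional space $H^1(W_k(1))$. It is an affine function of $\gamma$, with linear part $\gamma\mapsto\gamma(\phi)$. The cokernel of the underlying map $\cZ_k\to W_k(1)$ is the sum of a torsion sheaf and $\O(-1-\delta)$, so this linear part has rank $h-\delta$. Altogether, the codimension of $\cB_k$ is at least
$$(s+2)+(h-\delta)-(h+1-\delta)=s+1.\qedhere$$
\end{proof}

\subsection{Interpolation}

Let $P_k=H^0(\O(k))$ be the space of polynomials of degree at most $k$. For $g\in P_k$, the rule $\alpha+\gamma\mapsto g\alpha+g^2\gamma$ is a homomorphism of sheaves of Lie algebras $\cA_k\oplus\cZ_k\to\cA_0\oplus\cZ_0$. It induces a morphism
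$$\cH_k\times P_k\to\cH_0,\qquad(\xi,g)\mapsto g\cdot\xi .$$
Bringing the cocycle $\exp(g\alpha+g^2\gamma)$ to normal form, as in Lemma~\ref{Lem:Hk}, we find
\begin{equation}\label{Mult}
g\cdot(\alpha,\gamma)=\bigl([g\alpha],\ [g^2\gamma]+\kappa(g\alpha)\bigr).
\end{equation}
Here the square brackets denote cohomology classes, and $\kappa$ is a homogeneous quadratic map arising from the Lie bracket. In particular $\xi\mapsto g\cdot\xi$ is surjective for $g\ne0$.

For $g\neq0$, the map $\mathrm{diag}(g,1,g^{-1})$ between the split extensions identifies $\cL_\xi$ with $\cL_{g\cdot\xi}$ away from the zeros of $g$. At a zero of order $\mu$ outside $\Delta$, with local parameter $u$, one has
\begin{equation}\label{Lattice}
\cL_{g\cdot\xi}=u^{-\mu}W_k+W_k^\perp+u^{\mu}\cL_\xi .
\end{equation}

Let $L$ be a unimodular quadratic lattice of rank $\rho$ over $\C[[u]]$. Denote by $R_p$ the variety of lattices $u^{-1}U+U^\perp+uL$, where $U\subset L$ is an isotropic direct summand of rank $p$. For $p=1$ this lattice is equivalent to the datum of $U$ modulo $u$, so $R_1$ is a smooth quadric of dimension $\rho-2$. For $p=2$, replace a basis $w_1,w_2$ of $U$ by $w_1+uv_1,w_2+uv_2$. The resulting lattice depends exactly on the skew-symmetric matrix $(\langle w_i,v_j\rangle)$ modulo $u$. So $R_2$ is an $\mathbb A^1$-bundle over the Grassmannian of isotropic planes. In both cases $R_p$ is irreducible and rational of dimension $c_p$, because $\rho>2p$.

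Fix distinct points $\tau_1,\dots,\tau_k\in\C\setminus\Delta$ and put $g_0=\prod(t-\tau_j)$. Let $\cR_k\to Y$ be the bundle whose fibre over $\Lambda$ is the product of the varieties $R_p$ attached to $\cL_\Lambda$ at $\tau_1,\dots,\tau_k$. Taking the lattices \eqref{Lattice} for $g=g_0$ defines a $G$-invariant morphism over $Y$,
$$\theta\colon\cH_k\setminus\cB_k\to\cR_k .$$

\begin{proposition}\label{Prop:Interpolation}
The map $\theta$ is dominant, and its general fibre is a single $G$-orbit. In particular $\pi_k$ is an RC-fibration for all $k\ge0$.
\end{proposition}

For $p=1$ this says that, given $\cM$, the line subbundle $W_k$ can be made to pass through $k$ general isotropic directions in exactly one way. For rational curves on a fixed quadric, compare \cite[Section~2.2]{FGP19}.

\begin{proof}
We work on the open set where $\xi\notin\cB_k$ and $g_0\cdot\xi\in\cH_0^\circ$, which is dense by Lemma~\ref{Lem:Codim} and \eqref{Mult}. Suppose that $\theta(\xi)=\theta(\xi')$. Then the isomorphism of marked bundles $\cL_\xi\simeq\cL_{\xi'}$ also identifies $\cL_{g_0\cdot\xi}$ with $\cL_{g_0\cdot\xi'}$. By Lemma~\ref{Lem:H0}, the classes $g_0\cdot\xi$ and $g_0\cdot\xi'$ lie in the same $G$-orbit. Isomorphisms of these marked bundles are unique, so ours respects the isotropic subbundles and the identifications with $\cM$. These two properties can be checked at the generic point of $C$. They therefore hold for $\cL_\xi\simeq\cL_{\xi'}$ too, and $\xi'\in G\xi$.

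It follows that the image of $\theta$ has dimension $\dim\cH_k-p^2=\dim\cR_k$. As $\cR_k$ is irreducible, $\theta$ is dominant. Finally, $G$ and $R_p^k$ are rational.
\end{proof}

\subsection{Varying the polynomial}

We now fix $\xi$ and let $g$ move.

\begin{proposition}\label{Prop:Polynomials}
Let $p=2$ and $k\ge s(N-1)+2$. Then the map
$$\cH_k\times P_k\to\cH_k\times\cH_0,\qquad(\xi,g)\mapsto(\xi,g\cdot\xi),$$
is an RC-fibration.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{Lem:Quadrics}
Let $P$ be a vector space and $\ell\colon P\to\C^a$ a linear surjection. Let $Q=(Q_1,\dots,Q_b)$, with $b\ge1$, be quadratic forms on $P$ whose non-trivial linear combinations all have corank less than $b$. If $\dim P\ge a+(2b-1)(b+1)$, then $(\ell,Q)\colon P\to\C^{a+b}$ is dominant with rational general fibre.
\end{lemma}

\begin{proof}
We first find a subspace $I\subset\ker\ell$ of dimension $2b-1$ on which all the $Q_i$ vanish. Suppose that such a subspace of dimension $j\le 2b-2$ is given. Its common orthogonal in $\ker\ell$, taken modulo the subspace itself, has dimension at least $(2b-1-j)(b+1)>b$. So the $Q_i$ have a common non-trivial zero there, and the subspace can be enlarged.

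Let $Q_\lambda$ be a non-trivial combination. By the bound on its corank, the linear map $v\mapsto Q_\lambda(v,\cdot)|_I$ has rank at least $b$. As $[\lambda]$ runs over $\P^{b-1}$, the kernels of these maps fill a proper closed subset of $P$. For $v$ outside it, the restriction of $Q$ to $v+I$ is a surjective affine map to $\C^b$. Hence $P\to(P/I)\times\C^b$ is an affine space bundle over $U\times\C^b$, for a dense open set $U\subset P/I$. Since $\ell$ factors through a linear surjection $P/I\to\C^a$, the lemma follows.
\end{proof}

\begin{lemma}\label{Lem:Hankel}
Let $\cA$ be a vector bundle and $\cZ$ a line bundle on $C$, with $h^1(\cA)=a$ and $h^1(\cZ)=b\ge1$.
\begin{enumerate}
\item If $k+1\ge a$, there is $\alpha\in H^1(\cA(-k))$ such that $P_k\to H^1(\cA)$, $g\mapsto g\alpha$, is surjective.
\item There is $\gamma\in H^1(\cZ(-2k))$ such that all non-trivial combinations of the components of $P_k\to H^1(\cZ)$, $g\mapsto g^2\gamma$, have corank less than $b$.
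\end{enumerate}
\end{lemma}

\begin{proof}
We regard cohomology classes as linear forms, by Serre duality. For distinct points $\tau_0,\dots,\tau_k\in\C$, the values $g(\tau_j)$ are coordinates on $P_k$.

For (1), choose one at a time distinct points $\tau_j$ and linear forms $\lambda_j$ on the fibres of $\cA^\vee\otimes\Omega^1_C$ at $\tau_j$, so that the $\lambda_j$ span $H^0(\cA^\vee\otimes\Omega^1_C)^\vee$. For $\alpha=\sum\lambda_j$ we get $g\alpha=\sum g(\tau_j)\lambda_j$.

For (2), identify $H^0(\cZ^\vee\otimes\Omega_C^1)$ with $P_{b-1}$ and let $\gamma$ be the sum of the evaluations at the $\tau_j$. The combination attached to $0\ne e\in P_{b-1}$ is $\sum e(\tau_j)g(\tau_j)^2$. Its corank is at most $b-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Polynomials}]
By \eqref{Mult}, the map $g\mapsto g\cdot\xi$ has the form $(\ell,Q)$, with $a=(\rho-2)s+4$ and $b=s$. The assumption on $k$ says exactly that $k+1\ge a+(2b-1)(b+1)$. The surjectivity of $\ell$ and the bound on the coranks are both open conditions on $\xi=(\alpha,\gamma)$. By Lemma~\ref{Lem:Hankel}, the first holds for a suitable $\alpha$, and the second holds for $\alpha=0$ and a suitable $\gamma$. So both hold for general $\xi$, and Lemma~\ref{Lem:Quadrics} applies.
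\end{proof}

\section{Rational curves on $F_r(X)$}\label{Sec:Curves}

In this section $n\ge2r+4$ and $s=r+1$, so that $Y=F_r(X)$ and $\rho\ge5$. Both values of $p$ are then allowed in Notation~\ref{Not}.

\begin{theorem}\label{Thm:Main}
Let $X\subset\P^{n+2}$ be a smooth complete intersection of two quadrics, with $n\ge2r+4$. Then $F_r(X)$ is rationally simply connected. More precisely, a component $M_d$ as in Definition~\ref{Def:RSC} exists for all odd $d\ge2r+3$ and all even $d\ge2(r+1)(n+2)+4$.
\end{theorem}

\subsection{Curves of odd degree}

\begin{proposition}\label{Prop:Odd}
Let $d=2s+1+2k$ with $k\ge0$. Then $\M_{0,2}(Y,d)$ has a component $M_d$ as in Definition~\ref{Def:RSC}, on which the general fibre of $\ev_2$ is birational to $F_{r+1}(X)\times R_1^{2k}$. In particular this fibre is rational.
\end{proposition}

\begin{proof}
Take $p=1$, so that $W=\O(-s-2)$ for every $\Pi$. As $\Pi$ varies, the spaces $\cH_k=H^1(\cA_k)$ form a vector bundle $\mathbb H$ on $Y_{s+1}$, on which $G=\mathbb G_m$ acts by scalars. Let $T=\P(\mathbb H\oplus\mathbb H)$.

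A point $(\Pi,[\xi_0:\xi_1])\in T$ gives the class $z_0\xi_0+z_1\xi_1\in H^1(\P^1\times C,\O(1)\boxtimes\cA_k)$. This class defines a family $\cE$ of marked bundles over $\P^1$, filtered with quotients
$$\O(1)\boxtimes W_k,\qquad\O\boxtimes\cM,\qquad\O(-1)\boxtimes W_k^\dagger .$$
By Lemma~\ref{Lem:Codim}, a general line of $\P(\cH_k)$ misses $\P(\cB_k)$. After shrinking $T$, each of its points therefore defines a morphism $f\colon\P^1\to Y$. By Proposition~\ref{Prop:Dictionary}, its degree is
$$\chi(W_k^\dagger)-\chi(W_k)=(s+k)+(s+k+1)=d .$$

The map $T\to\Mor(\P^1,Y)$ is injective. Indeed, $f$ determines $\cE$, whose restriction to $\P^1\times\{t\}$ is $\O(1)\oplus\O^{\rho-2}\oplus\O(-1)$. So $f$ determines the subbundle $\O(1)\boxtimes W_k$. It then determines $\cM$, hence $\Pi$, and the extension class up to a scalar. Furthermore
\begin{align*}
\dim T&=(s+1)(\rho-3)+2\bigl(\dim Y+1+k(\rho-2)\bigr)-1\\
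&=\dim Y+d(\rho-2).
\end{align*}

The quotient of $T$ by the automorphisms of $\P^1$ fixing $0$ and $\infty$ is birational to $\P(\mathbb H)\times_{Y_{s+1}}\P(\mathbb H)$. The variety $\cR_k$ does not depend on $\Pi$. By Proposition~\ref{Prop:Interpolation}, $\theta$ induces a birational map $\P(\mathbb H)\dashrightarrow\cR_k\times Y_{s+1}$. So our quotient is birational over $Y\times Y$ to $\cR_k\times\cR_k\times Y_{s+1}$, whose fibres are $R_1^{2k}\times Y_{s+1}$. These are rational, because $N-2(s+1)\ge3$. Lemma~\ref{Lem:Criterion} now gives the component $M_d$, and by injectivity $M_d$ is birational to this quotient.
\end{proof}

\subsection{Curves of even degree}

\begin{proposition}\label{Prop:Even}
Let $d=2k$ with $k\ge s(N-1)+2$. Then $\M_{0,2}(Y,d)$ has a component $M_d$ as in Definition~\ref{Def:RSC}.
\end{proposition}

\begin{proof}
Take $p=2$ and fix $\Pi\in Y_{s+2}$. Let $T$ be the variety of triples $(\xi,g,\eta)$, where
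\begin{itemize}
\item $\xi\in\cH_k$;
\item $g\in P_k$ has $k$ simple zeros in $\C\setminus\Delta$, forming a divisor $D$;
\item $\eta\in H^0(\cZ_k(D)/\cZ_k)$ is a principal part with a pole at every point of $D$.
\end{itemize}
It is irreducible, of dimension $\dim\cH_k+2k+1=\dim Y+2k(\rho-2)+5$.

\emph{Step 1: the family of bundles.} The sheaf $\cZ_k$ acts on $\cL_\xi$ by the skew-adjoint maps $\cL_\xi\to W_k^\dagger\to W_k\subset\cL_\xi$. For $z\in\C$, let $\cE_z$ be the marked bundle which equals $\cL_\xi$ away from $D$ and $\exp(z\eta)\cL_\xi$ near $D$. It is again an extension of $\cM$ by $W_k$. Its class is $\xi+z[\eta]$, where $[\eta]\in H^1(\cZ_k)$ is, up to sign, the coboundary of $\eta$.

At a point of $D$ with local parameter $u$, choose a local splitting and dual bases $w_1,w_2$ of $W_k$ and $w_1^\dagger,w_2^\dagger$ of $W_k^\dagger$. We scale them so that $\eta(w_1^\dagger)=w_2/u$ and $\eta(w_2^\dagger)=-w_1/u$. Put $\cK=W_k^\perp+\cL_\xi(-D)$. At this point $\cE_z/\cK$ has the basis
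$$w_1^\dagger+z\,u^{-1}w_2,\qquad w_2^\dagger-z\,u^{-1}w_1 .$$
These vectors span a subbundle $\O(-1)^2$ of the trivial bundle on $\P^1$ with fibre $(\cL_\xi+u^{-1}W_k)/\cK$. So the $\cE_z$ extend to a family $\cE$ over $\P^1$, with
\begin{equation}\label{Sequence}
0\to\O\boxtimes\cK\to\cE\to\O(-1)^2\boxtimes\O_D\to0 .
\end{equation}
By \eqref{Lattice}, its member at infinity is $\cE_\infty=\cL_{g\cdot\xi}$.

\emph{Step 2: the curves.} Fix $(g,\eta)$. For general $\xi$, the affine line $\xi+\C[\eta]$ misses $\cB_k$ by Lemma~\ref{Lem:Codim}, and $g\cdot\xi\in\cH_0^\circ$. We shrink $T$ so that this always holds. Every point of $T$ then defines a morphism $f\colon\P^1\to Y$, with
$$f(0)=\pi_k(\xi),\qquad f(\infty)=\pi_0(g\cdot\xi).$$
It has degree $2k$, by \eqref{Sequence} and Proposition~\ref{Prop:Dictionary}.

\emph{Step 3: the dimension.} The morphism $f$ determines $\cE$. Over the generic point of $C$, this bundle is trivial along $\P^1$. So $f$ also determines the identifications between the generic fibres of the bundles $\cE_z$. Since $g\cdot\xi\in\cH_0^\circ$, the point $f(\infty)$ determines the subbundle $W\subset\cE_\infty$ and the isomorphism $W^\perp/W\simeq\cM$. Transporting these to $\cE_0$, we recover $\xi$ up to the action of $G$. The divisor $D$ is the locus where $\cE_0\ne\cE_\infty$, so $g$ is known up to a scalar. Given $\xi$, the bundle $\cE_1$ determines $\eta$. Hence the fibres of $T\to\Mor(\P^1,Y)$ have dimension at most $5$, and the image has dimension at least $\dim Y+2k(\rho-2)$.

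\emph{Step 4: the evaluation.} The map $T\to Y\times Y$ is the composition
$$T\to\cH_k\times P_k\to\cH_k\times\cH_0\overset{\pi_k\times\pi_0}{\dashrightarrow}Y\times Y .$$
The general fibre of the first arrow is open in $\C^k$. The other two arrows are RC-fibrations by Propositions~\ref{Prop:Polynomials} and~\ref{Prop:Interpolation}. We conclude by Lemma~\ref{Lem:Criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Combine Propositions~\ref{Prop:Odd} and~\ref{Prop:Even}, with $s=r+1$ and $N=n+3$.
\end{proof}

\subsection{Examples of index three}

\begin{corollary}\label{Cor:Main}
Let $X$ be a smooth complete intersection of two quadrics of dimension $n=2r+4$.
\begin{enumerate}
\item If $r=0$, then $X\subset\P^6$ violates \eqref{dJS}. Nevertheless $\ev_2\colon\M_{0,2}(X,d)\to X\times X$ is an RC-fibration for all $d\ge15$.
\item If $r\ge2$, then $F_r(X)$ is a rationally simply connected Fano manifold of Picard rank one, index three and dimension $4r+4$, which is not covered by lines.
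\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $2^2+2^2>7$. For a smooth intersection of two quadrics of dimension at least four, $\M_{0,0}(X,d)$ is irreducible for all $d\ge1$, by \cite[Theorem~1.2]{Ok22}. Its general member has smooth domain, so $\M_{0,2}(X,d)$ is irreducible too, and it equals $M_d$.

In (2) we have $\rho=5$, and only the last assertion needs proof. A line on $Y_s$ is a pencil of hyperplanes in an $(s+1)$-dimensional subspace. This subspace is the union of the members of the pencil, so it belongs to $Y_{s+1}$. The lines therefore cover a locus of dimension at most $\dim Y_{s+1}+s=3s+2$. This is less than $\dim Y_s=4s$ when $s\ge3$.
\end{proof}

\section{Quartic del Pezzo surfaces}\label{Sec:dP}

Let now $n=2$, so that $X$ is a del Pezzo surface of degree four and $H=-K_X$. Let $\M^{\bir}_{0,j}(X,\beta)$ be the closure of the locus of maps with smooth domain which are birational onto their image. By Testa's theorem \cite{Te09}, this space is irreducible whenever it is non-empty. In the terminology of \cite{FGP19}, the surface $X$ is thus \emph{canonically rationally simply connected} if $\ev_2$ is an RC-fibration on $\M^{\bir}_{0,2}(X,-kK_X)$ for all large $k$.

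\begin{theorem}\label{Thm:dP4}
Every del Pezzo surface $X$ of degree four is canonically rationally simply connected. More precisely, $\ev_2\colon\M^{\bir}_{0,2}(X,-kK_X)\to X\times X$ is an RC-fibration for all $k\ge19$.
\end{theorem}

\begin{proof}
We have $s=1$ and $\rho=3$. Take $p=1$ and let $\Pi$ correspond to a line of $X$. Then $\cA_0\simeq\O(-4)$, and $\cH_{2k}=H^1(\cA_{2k})$ has dimension $2k+3$. We follow the proof of Proposition~\ref{Prop:Even}, with the line bundle $\cA_{2k}$ in the role of $\cZ_k$. So $T$ consists of triples $(\xi,g,\eta)$, with $\xi\in\cH_{2k}$, with $g\in P_k$ as before, and with $\eta\in H^0(\cA_{2k}(D)/\cA_{2k})$ nowhere zero. It has dimension $4k+4$.

At a point of $D$, choose a formal basis $w,v,w^\dagger$ adapted to a splitting, with $\langle w,w^\dagger\rangle=\langle v,v\rangle=dt$. We scale it so that $\eta(w^\dagger)=v/u$ and $\eta(v)=-w/u$. The lattice $\cE_z=\exp(z\eta)\cL_\xi$ contains the lattice $\cK$ spanned by $w$, $uv$ and $u^2w^\dagger$. The quotient $\cE_z/\cK$ has the basis
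\begin{equation}\label{dPLattice}
v-\frac{z}{u}w,\qquad uw^\dagger+\frac z2v,\qquad w^\dagger+\frac zu v-\frac{z^2}{2u^2}w .
\end{equation}
These vectors span a bundle $\O(-1)^2\oplus\O(-2)$ on $\P^1$. The limit lattice at $z=\infty$ is spanned by $u^{-2}w$, $v$ and $u^2w^\dagger$, so $\cE_\infty=\cL_{g^2\cdot\xi}$ by \eqref{Lattice}. As in Step~2, a general point of $T$ defines a morphism $f\colon\P^1\to X$ of degree $4k$, with $f(0)=\pi_{2k}(\xi)$ and $f(\infty)=\pi_0(g^2\cdot\xi)$.

As in Step~3, $f$ determines the triple up to $G=\mathbb G_m$ and the scale of $g$. So the image of $T$ in $\Mor(\P^1,X)$ has dimension at least $4k+2$. For general $\xi$, the map $g\mapsto g^2\cdot\xi$ is given by three quadratic forms whose combinations have corank less than $3$, by Lemma~\ref{Lem:Hankel}(2). Since $k+1\ge20$, Lemma~\ref{Lem:Quadrics} applies with $a=0$ and $b=3$. Together with Proposition~\ref{Prop:Interpolation}, it shows that $T\to X\times X$ is an RC-fibration. Lemma~\ref{Lem:Criterion} thus gives a component on which $\ev_2$ is an RC-fibration.

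It remains to identify this component. Consider the following data: a point $\Lambda\in X$, a set of $k$ distinct points of $\C\setminus\Delta$, and at each of them a basis $w,v,w^\dagger$ of $\cL_\Lambda$ with the above Gram matrix. We take $u=t-\tau$ at a point $\tau$, and we take each basis up to a common sign and modulo a large power of $u$. These data form an irreducible variety, because $\mathrm O_3/\{\pm1\}$ is connected. On an open subset of it, \eqref{dPLattice} defines morphisms $\P^1\to X$, among which are all those coming from $T$. They all have the same class $\beta$.

The group $\{\pm1\}^5$ acts on $X$ by changing the signs of the coordinates. On marked bundles it only changes the signs of the $\epsilon_i$, so it preserves this family and fixes $\beta$. Since $X/\{\pm1\}^5\simeq\P^2$, the invariant classes are the multiples of $H$. Hence $\beta=kH$.

Finally, suppose that the general $f$ were a cover of degree $\mu\ge2$ of its image. The image is a free curve of anticanonical degree $4k/\mu\ge4$. Such morphisms depend on at most $4k/\mu+2\mu$ parameters, which is less than $4k+2$. So the general $f$ is birational onto its image, and our component is $\M^{\bir}_{0,2}(X,-kK_X)$.
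\end{proof}

Our constructions control only the two ends of a curve, and we make no claim about three or more marked points. We end with a question suggested by Corollary~\ref{Cor:Main}.

\begin{question}
Among smooth complete intersections of dimension at least three which violate \eqref{dJS}, are the intersections of two quadrics in $\P^6$ the only rationally simply connected ones?
\end{question}

\begin{thebibliography}{BCMP13}

\bibitem[Be92]{Be92} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992).

\bibitem[BCMP13]{BCMP13} A.~Buch, P.-E.~Chaput, L.~Mihalcea and N.~Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[Cas15]{Cas15} C.~Casagrande, \emph{Rank 2 quasiparabolic vector bundles on $\P^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. \textbf{280} (2015).

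\bibitem[Ca04]{Ca04} A.-M.~Castravet, \emph{Rational families of vector bundles on curves}, Internat. J. Math. \textbf{15} (2004).

\bibitem[DM98]{DM98} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[dJHS11]{dJHS11} A.~J.~de Jong, X.~He and J.~Starr, \emph{Families of rationally simply connected varieties over surfaces and torsors for semisimple groups}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[dJS06]{dJS06} A.~J.~de Jong and J.~Starr, \emph{Low degree complete intersections are rationally simply connected}, preprint, 2006.

\bibitem[DeL15]{DeL15} M.~DeLand, \emph{Relatively very free curves and rational simple connectedness}, J. Reine Angew. Math. \textbf{699} (2015).

\bibitem[DR76]{DR76} U.~V.~Desale and S.~Ramanan, \emph{Classification of vector bundles of rank 2 on hyperelliptic curves}, Invent. Math. \textbf{38} (1976).

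\bibitem[FGP19]{FGP19} A.~Fanelli, L.~Gruson and N.~Perrin, \emph{Rational curves on $V_5$ and rational simple connectedness}, arXiv preprint, 2019.

\bibitem[Fi10]{Fi10} R.~Findley, Ph.D. thesis, Stony Brook University, 2010.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[JS24]{JS24} L.~Ji and F.~Suzuki, \emph{Arithmetic and birational properties of linear spaces on intersections of two quadrics}, arXiv:2402.18857.

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Mi16]{Mi16} C.~Minoccheri, \emph{On the arithmetic of weighted complete intersections of low degree}, arXiv:1608.01703.

\bibitem[NR78]{NR78} M.~S.~Narasimhan and S.~Ramanan, \emph{Geometry of Hecke cycles I}, in: C.~P.~Ramanujam, a tribute, Springer, 1978.

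\bibitem[Ok22]{Ok22} F.~Okamura, \emph{The irreducibility of the spaces of rational curves on del Pezzo manifolds}, arXiv:2210.08924.

\bibitem[Ra81]{Ra81} S.~Ramanan, \emph{Orthogonal and spin bundles over hyperelliptic curves}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981).

\bibitem[Re72]{Re72} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[Te09]{Te09} D.~Testa, \emph{The irreducibility of the spaces of rational curves on del Pezzo surfaces}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[Zh26]{Zh26} J.~Zhu, \emph{On the rational simple connectedness of horospherical varieties}, arXiv:2612.46535.

\end{thebibliography}

\end{document}
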